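\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Higson Coronas and Uncountable Locally Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20F50, 20F69, 20E06, 20E10, 54D40, 03E75}

\begin{abstract}
The finitary Higson corona of an uncountable group often collapses to a single point. This happens for abelian groups and, by a recent theorem of Al-Rasheed, for periodic groups of cardinality at least $\aleph_2$. He asked whether it happens for locally finite groups, for locally finite $p$-groups, and for free Burnside groups of cardinality $\aleph_1$. We answer all three questions in ZFC. For every prime $p$ there is a locally finite $p$-group of cardinality $\aleph_1$ whose corona is a continuum of the largest possible cardinality, $2^{2^{\aleph_1}}$. There is also a simple locally finite example. On the other hand, the corona is a point for every uncountable group satisfying a law, and for every group of cardinality at least $\aleph_2$ without non-abelian free subgroups.
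\end{abstract}

\maketitle

\section{Introduction}

In 1981 Holt~\cite{Holt} proved that an uncountable locally finite group $G$ has one end: a set $X \subseteq G$ that differs only finitely from each of its translates is finite or cofinite. The real-valued analogue of such a set is a \emph{slowly oscillating function}, meaning a function $f$ such that, for each $g \in G$, the difference $f(gx)-f(x)$ tends to $0$ as $x$ leaves the finite subsets of $G$. The bounded slowly oscillating functions determine a compact space $\nu G$, the \emph{(finitary) Higson corona} of $G$ (\cite{Roe}, \cite{Protasov}). Holt's theorem says that $\nu G$ is connected. The real-valued version of his theorem would say that every slowly oscillating function converges at infinity, that is, that $\nu G$ is a single point.

The corona is a point for uncountable abelian groups~\cite{Protasov}. Al-Rasheed~\cite[Theorem 4.7]{AlRasheedCorona} recently proved the same for all periodic groups of cardinality at least $\aleph_2$, and he reduced the problem for locally nilpotent groups to locally finite $p$-groups of cardinality $\aleph_1$. He left the following questions open.
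\begin{enumerate}[label=(Q\arabic*)]
\item\label{q_LocFin} Is the corona of every locally finite group of cardinality $\aleph_1$ a point? In particular, is this true for locally finite $p$-groups?
\item\label{q_Sharp} Is the bound $\aleph_2$ sharp for periodic groups?
\item\label{q_Burnside} Is the corona of the free Burnside group $B(\aleph_1,n)$ a point, for large odd $n$?
\end{enumerate}
He also found necessary conditions for a counterexample to \ref{q_LocFin}, including an $\omega_1$-chain of almost malnormal subgroups, and noted that he knew of no locally finite group satisfying them.

We answer \ref{q_LocFin} negatively, and hence \ref{q_Sharp} positively. Below, $\beta\omega_1$ is the \v{C}ech--Stone compactification of a discrete set of size $\aleph_1$.

\begin{theorem}\label{thm_Examples}
Every countably infinite locally finite group $H$ is a subgroup of a locally finite group $G$ of cardinality $\aleph_1$ such that:
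\begin{enumerate}[label=(\roman*)]
\item\label{item_Extends} every bounded slowly oscillating function on $H$ extends to one on $G$, so that $\nu H$ embeds in $\nu G$;
\item\label{item_Large} $\nu G$ is connected and contains a copy of $\beta\omega_1$; in particular, $|\nu G| = 2^{2^{\aleph_1}}$.
\end{enumerate}
If $H$ is a $p$-group, then $G$ can be taken to be a $p$-group. Alternatively, for any $H$, the group $G$ can be taken to be universal in the sense of P.~Hall, and hence simple.
\end{theorem}

The next theorem shows that such examples cannot be larger and cannot have finite exponent. Its second part extends Al-Rasheed's theorem from periodic groups to all groups without non-abelian free subgroups.

\begin{theorem}\label{thm_Collapse}
Suppose $G$ is an uncountable group and $\nu G$ has more than one point. Then:
\begin{enumerate}
\item\label{item_NoLaw} $G$ satisfies no nontrivial law;
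\item\label{item_Free} if $|G| \ge \aleph_2$, then $G$ has a non-abelian free subgroup.
\end{enumerate}
\end{theorem}

This gives a positive answer to \ref{q_Burnside}, with no restriction on the exponent.

\begin{corollary}\label{cor_Consequences}
Each of the following groups $G$ has a one-point corona and satisfies $H^1(G,c_0(G))=0$:
\begin{enumerate}
\item the free Burnside group $B(\kappa,n)$, for every uncountable $\kappa$ and every $n \ge 2$;
\item every uncountable solvable group;
\item every amenable group of cardinality at least $\aleph_2$.
\end{enumerate}
In contrast, $H^1(G,c_0(G)) \neq 0$ for the locally finite groups of Theorem \ref{thm_Examples}.
\end{corollary}

Both theorems concern functions that are constant on every coset of a subgroup, except for the subgroup itself. A slowly oscillating function has this property for the trace on $G$ of any elementary submodel that contains it (Lemma \ref{lem_Traces}). Theorem \ref{thm_Collapse} follows from the fact that two such subgroups in general position produce a free group (Lemma \ref{lem_TwoSubgroups}). For Theorem \ref{thm_Examples} we build an $\omega_1$-chain of such subgroups. In a free product one could extend a function from a factor by reading off the last syllable of a word. We imitate this in large finite quotients of amalgams, letting the last syllable fade slowly into a uniform probability measure (Lemma \ref{lem_FiniteStep}).

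Closing off a subgroup and then studying a graph of cosets is Holt's method~\cite{Holt}; see also \cite{AlRasheedHolt}. Building uncountable locally finite groups as unions of chains, by means of finite amalgams, is in the tradition of Hall~\cite{Hall} and Hickin~\cite{Hickin}. Theorem \ref{thm_Collapse} has analogues for finitely generated groups, which we do not use: Karlsson~\cite{Karlsson} obtained free subgroups from a nontrivial Floyd boundary, and Dru\c{t}u--Sapir~\cite{DrutuSapir} showed that laws obstruct cut points in asymptotic cones.

\textbf{Conventions:} groups are discrete and functions are real-valued. A \emph{coset} of $H$ is a set of the form $Hx$, unless stated otherwise. Defining slow oscillation by right multiplication would give a homeomorphic corona, via $x \mapsto x^{-1}$.

\section{Slowly oscillating functions and traces}

\subsection{The corona}

Let $G$ be an infinite group. As usual, $c_0(G)$ is the space of functions $f$ on $G$ such that $\{x : |f(x)| \ge \varepsilon\}$ is finite for all $\varepsilon>0$. A function \textbf{converges at infinity} if it differs from a constant by a member of $c_0(G)$. A function $f$ is \textbf{slowly oscillating} if $x \mapsto f(gx)-f(x)$ belongs to $c_0(G)$ for every $g \in G$. The bounded slowly oscillating functions form a closed subalgebra $\SO(G)$ of $\ell^\infty(G)$, which is also closed under composition with Lipschitz functions $\R \to \R$.

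The \textbf{corona} $\nu G$ is the compact Hausdorff space with $C(\nu G) = \SO(G)/c_0(G)$. Concretely, it is the quotient of the space of nonprincipal ultrafilters on $G$ in which two ultrafilters are identified if every $f \in \SO(G)$ has the same limit along both. So $\nu G$ is a point if and only if every $f \in \SO(G)$ converges at infinity. An infinite subgroup $H$ gives a continuous map $\nu H \to \nu G$, and this map is an embedding if every member of $\SO(H)$ extends to a member of $\SO(G)$.

\begin{fact}[Holt~\cite{Holt}]\label{fact_Holt}
Suppose $G$ is uncountable and locally finite. If $X \subseteq G$ and $gX \mathbin{\triangle} X$ is finite for all $g \in G$, then $X$ is finite or cofinite. Consequently $\nu G$ is connected.
\end{fact}

To see the last assertion, note that a clopen subset of $\nu G$ is given by some $f \in \SO(G)$ with $f^2-f \in c_0(G)$. The indicator function of $X=\{x : f(x)>1/2\}$ differs from $f$ by a member of $c_0(G)$. So it is slowly oscillating, which means that every $gX \mathbin{\triangle} X$ is finite.

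\subsection{Traces of elementary submodels}

\begin{definition}
Suppose $H$ is a subgroup of $G$. A function $f$ on $G$ is \textbf{invariant off $\boldsymbol{H}$} if $f(hx)=f(x)$ for all $h \in H$ and all $x \in G \setminus H$.
\end{definition}

Let $\mathcal{H}(\theta)$ be the collection of sets of hereditary cardinality less than $\theta$, where $\theta$ is a sufficiently large regular cardinal. When we write $G \in \mathfrak{N}$, we include the multiplication of $G$.

\begin{lemma}\label{lem_Traces}
Suppose $G$ is an infinite group and $f \in \SO(G)$.
\begin{enumerate}
\item\label{item_TraceInvariant} If $G,f \in \mathfrak{N} \prec (\mathcal{H}(\theta),\in)$, then $\mathfrak{N} \cap G$ is an infinite subgroup of $G$, and $f$ is invariant off $\mathfrak{N} \cap G$.
\item\label{item_NonConstant} If $f$ does not converge at infinity, then $f$ is nonconstant on $G \setminus H$ for every proper subgroup $H$.
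\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{item_TraceInvariant}: by elementarity, $\mathfrak{N} \cap G$ is an infinite subgroup. If $h \in \mathfrak{N} \cap G$, then $\{x : f(hx) \neq f(x)\}$ belongs to $\mathfrak{N}$. This set is countable, being the support of a member of $c_0(G)$, so it is contained in $\mathfrak{N}$.

Part \ref{item_NonConstant}: suppose $f$ has constant value $c$ on $G \setminus H$, and fix $g \notin H$. For $x \in H$ we have $gx \notin H$, so $f(x)-c = f(x)-f(gx)$. Hence $f-c \in c_0(G)$.
\end{proof}

In the other direction, invariance lets us pass to unions.

\begin{lemma}\label{lem_Gluing}
Suppose $f$ is a function on $G$, and every $g \in G$ lies in a subgroup $H$ such that $f \restriction H$ is slowly oscillating and $f$ is invariant off $H$. Then $f$ is slowly oscillating.
\end{lemma}

\begin{proof}
The function $x \mapsto f(gx)-f(x)$ vanishes outside $H$, and its restriction to $H$ lies in $c_0(H)$.
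\end{proof}

\section{Functions invariant off two subgroups}

We use the following standard alternative for actions on trees, which need not be locally finite; see \cite{PaysValette}, \cite{CullerMorgan} and \cite[I.6]{Serre}.

\begin{fact}\label{fact_Trees}
If a group without non-abelian free subgroups acts on a tree without inverting edges, then it fixes a vertex, fixes an end, or leaves a line invariant.
\end{fact}

\begin{lemma}\label{lem_TwoSubgroups}
Suppose $A$ and $B$ are subgroups of a group $\Gamma$, and let $C = A \cap B$. Assume that:
\begin{enumerate}[label=(\roman*)]
\item $C$ has infinite index in $A$;
\item $C$ is countable and $B$ is uncountable;
\item some function $\varphi$ on $\Gamma$ is invariant off $A$, invariant off $B$, and nonconstant on $B \setminus C$.
\end{enumerate}
Then $\Gamma$ has a non-abelian free subgroup.
\end{lemma}

\begin{proof}
Let
\[
S := \big\{ s \in B \ : \ \varphi(sx)=\varphi(x) \text{ whenever } x \text{ and } sx \text{ both lie in } B \setminus C \big\}.
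\]
Clearly $S = S^{-1}$. Since $\varphi$ is invariant off $A$ and $B \setminus C$ is disjoint from $A$, we also have $C \subseteq S$ and $CSC=S$. Let $B_0$ be the subgroup generated by $S$.

Define a graph $\Lambda$ on the set of cosets of $A$ in $\Gamma$ by declaring two cosets adjacent if both meet a common coset $Bx \neq B$. The group $B$ acts on $\Lambda$ by right multiplication. The function $\varphi$ has a single value on each vertex other than $A$, and adjacent vertices that are both different from $A$ have the same value. Call a vertex \emph{central} if it meets $B$. The vertex $A$ is central, and the action of $B$ permutes the central vertices.

First we show:
\begin{equation}\label{eq_Paths}
\text{if } z,z' \in B \text{ and } Az, Az' \text{ are joined by a path in } \Lambda, \text{ then } z'z^{-1} \in B_0.
\end{equation}
By cutting the path at its central vertices, we may assume that no interior vertex is central. Put $s = z'z^{-1}$, and suppose $x, sx \in B \setminus C$. Multiplying the path on the right by $z^{-1}x$ gives a path from $Ax$ to $Asx$ with no central interior vertex. This path avoids the vertex $A$, so $\varphi(sx)=\varphi(x)$. Thus $s \in S$, which proves \eqref{eq_Paths}.

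Next we show that for all $k \ge 1$:
\begin{equation}\label{eq_Words}
\text{if } a_1,\dots,a_k \in A \setminus C \text{ and } g_1,\dots,g_{k-1} \in B \setminus B_0, \text{ then } a_k g_{k-1} a_{k-1} \cdots g_1 a_1 \notin B.
\end{equation}
This is clear for $k=1$. Let $k \ge 2$, assume \eqref{eq_Words} for shorter words, and suppose that $b := a_k g_{k-1} \cdots g_1 a_1$ lies in $B$. Put $y_2 = a_2$, and $y_{j+1} = a_{j+1} g_j y_j$ for $2 \le j<k$. By the induction hypothesis, none of $y_2,\dots,y_k$ lies in $B$. So $Ay_j$ is adjacent to $Ag_jy_j = Ay_{j+1}$ for $2 \le j<k$, and $Ay_k$ is adjacent to $Ab^{-1}y_k$. Now $Ay_2 = A$. Also $b = y_k g_1 a_1$, so $Ab^{-1}y_k = Ag_1^{-1}$. Then \eqref{eq_Paths} gives $g_1^{-1} \in B_0$, a contradiction. This proves \eqref{eq_Words}.

\smallskip
\textbf{Case 1: $B_0 \neq B$.} Fix $g \in B \setminus B_0$. Since $C$ has infinite index in $A$, there are $a_1,a_2,a_3,a_4 \in A \setminus C$ with $a_i^{-1}a_j \notin C$ whenever $i \neq j$. Let
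\[
u = a_1 g a_2^{-1}, \qquad v = a_3 g a_4^{-1}.
\]
Expand a nonempty reduced word in $u$ and $v$. Between consecutive occurrences of $g^{\pm 1}$ stands an element $a_i^{-1}a_j$ with $i \neq j$, and at each end stands some $a_i^{\pm 1}$. By \eqref{eq_Words} the word does not lie in $B$, so it is not the identity. Hence $u$ and $v$ freely generate a free group.

\smallskip
\textbf{Case 2: $B_0 = B$.} Let $\Delta$ be the graph on the cosets of $C$ in $B$ whose edges are the pairs $\{Cx,Csx\}$ with $x \in B$ and $s \in S \setminus C$. It is connected and uncountable, and $B$ acts transitively on its vertices by right multiplication. Write $o$ for the vertex $C$. The function $\varphi$ has a single value on each vertex other than $o$, and by the definition of $S$ this value is constant on each component of $\Delta - o$. Since $\varphi$ is nonconstant on $B \setminus C$, the vertex $o$ is a cut vertex of $\Delta$.

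Let $T$ be the block tree of $\Delta$. Its nodes are the vertices of $\Delta$ and the blocks (maximal connected subgraphs without cut vertices) of $\Delta$, and each vertex is joined to the blocks containing it. The group $B$ acts on $T$ without inverting edges. We rule out the three possibilities of Fact \ref{fact_Trees}.
\begin{itemize}
\item By transitivity, a fixed node would be a block containing every vertex of $\Delta$. This is impossible, since $\Delta$ has a cut vertex.
\item An invariant line would contain one vertex of $\Delta$, and hence all of them. This is impossible, since $\Delta$ is uncountable.
\item Suppose $B$ fixes an end. For a vertex $w$ of $\Delta$, let $w^+$ be the next vertex of $\Delta$ on the ray from $w$ to that end. Then $(wb)^+ = w^+b$ for $b \in B$. Choose $t \in B$ with $o^+ = ot$. The vertices of $\Delta$ on the ray from $ob$ are then $ot^m b$, for $m \ge 0$. This ray meets the ray from $o$, so $b \in t^{-m}Ct^n$ for some $m,n \ge 0$. Since $b$ was arbitrary, $B$ is countable, a contradiction.
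\end{itemize}
So $B$ has a non-abelian free subgroup.
\end{proof}

\section{Diffuse retractions}

For a finitely supported probability measure $m$ on a group and an element $d$ of that group, $md$ denotes the image of $m$ under right multiplication by $d$. We write $\delta_d$ for the point mass at $d$, and $\|\cdot\|$ for the $\ell^1$-norm.

\begin{definition}\label{def_Diffuse}
Suppose $D$ is a subgroup of $F$. A \textbf{diffuse retraction of $\boldsymbol{F}$ onto $\boldsymbol{D}$} assigns to each $x \in F$ a finitely supported probability measure $\mu_x$ on $D$, in such a way that for all $d \in D$:
\begin{enumerate}[label=(D\arabic*)]
\item\label{item_D1} $\mu_d = \delta_d$;
\item\label{item_D2} $\mu_{xd} = \mu_x d$ for all $x \in F$;
\item\label{item_D3} $\mu_{dx} = \mu_x$ for all $x \in F \setminus D$.
\end{enumerate}
\end{definition}

The word \emph{retract}, on its own, keeps its usual meaning: $D$ is a retract of $F$ if some homomorphism $F \to D$ is the identity on $D$.

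\subsection{Finite groups}

\begin{lemma}\label{lem_FiniteQuotients}
Suppose $P = F *_D L$ is an amalgamated free product of finite groups, and $W$ is a finite subset of $P$ containing $L$. Then there is a homomorphism $\pi$ from $P$ to a finite group $F'$ that is injective on $W$. If $F$ and $L$ are $p$-groups and $D$ is a retract of $F$, then we can arrange that $F'$ is a $p$-group and $\pi(L)$ is a retract of $F'$.
\end{lemma}

\begin{proof}
The group $P$ is virtually free \cite[II.2.6]{Serre}, hence residually finite. This gives the first assertion.

For the second, a retraction $F \to D$ and the identity of $L$ together define a retraction $P \to L$. Let $Q$ be its kernel. Then $Q$ meets every conjugate of $L$ trivially. So it acts on the Bass--Serre tree of $P$ with trivial edge stabilizers, and with finite $p$-groups as vertex stabilizers. Therefore $Q$ is a free product of a free group and finite $p$-groups \cite[I.5]{Serre}. By Gruenberg's theorem~\cite{Gruenberg} that a free product of residually finite-$p$ groups is residually finite-$p$, the group $Q$ has a normal subgroup $Q_0$ of $p$-power index with $Q_0 \cap W^{-1}W = \{1\}$. After intersecting $Q_0$ with its finitely many $L$-conjugates, we may assume that it is normal in $P = Q \rtimes L$. Take $F' = P/Q_0 = (Q/Q_0) \rtimes L$.
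\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{lem_FiniteStep}
Suppose $F$ and $L$ are finite groups, $D = F \cap L$ is a proper subgroup of both, $\mu$ is a diffuse retraction of $F$ onto $D$, and $\varepsilon>0$. Then there are a finite group $F'$, which contains $F$ and $L$ as subgroups with intersection $D$, and a diffuse retraction $\mu'$ of $F'$ onto $L$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{item_Agree} $\mu'_x = \mu_x$ for all $x \in F$;
\item\label{item_Slow} $\|\mu'_{gx}-\mu'_x\| \le \varepsilon$ for all $g \in F$ and $x \in F' \setminus FL$;
\item\label{item_Uniform} for some $z \in F' \setminus FL$, the measure $\mu'_z$ is the uniform probability measure on $L$.
\end{enumerate}
If $F$ and $L$ are $p$-groups and $D$ is a retract of $F$, we can arrange that $F'$ is a $p$-group and $L$ is a retract of $F'$. Also, $\mu'$ extends to any finite group containing $F'$ in such a way that it is still a diffuse retraction satisfying \ref{item_Agree}--\ref{item_Uniform}.
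\end{lemma}

\begin{proof}
We first work in $P = F *_D L$. Every $w \in P \setminus L$ can be written as
\begin{equation}\label{eq_NormalForm}
w = l_k\, y_k\, l_{k-1} \cdots l_1\, y_1\, l_0,
\end{equation}
where $k \ge 1$, each $y_i \in F \setminus D$, each $l_i \in L$, and $l_i \notin D$ for $0<i<k$. By the normal form theorem for amalgams, $k$ depends only on $w$. Moreover, in any other such expression for $w$, the last two factors are $d y_1 d'$ and $d'^{-1} l_0$ for some $d,d' \in D$. So by \ref{item_D2} and \ref{item_D3} we may define
\[
\ell(w) := k, \qquad \rho_w := \mu_{y_1} l_0 .
\]
For $w \in L$, put $\ell(w)=0$ and $\rho_w = \delta_w$. It is immediate that $\rho$ is a diffuse retraction of $P$ onto $L$ that agrees with $\mu$ on $F$. The function $\ell$ is unchanged by multiplication by $L$ on either side, and it changes by at most $1$ under left multiplication by $F$.

We claim that
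\begin{equation}\label{eq_RhoInvariant}
\rho_{gw} = \rho_w \quad \text{for all } g \in F \text{ and } w \in P \setminus FL.
\end{equation}
Write $w$ as in \eqref{eq_NormalForm}. If $l_k \notin D$, then $g$ is either absorbed into $l_k$ or contributes a new syllable on the left. If $l_k \in D$, then $k \ge 2$, because $w \notin FL$. In that case $g l_k y_k \in F$ either replaces $y_k$, or lies in $D$ and is absorbed into $l_{k-1}$. In all cases $gw$ has an expression of the form \eqref{eq_NormalForm} that ends in $y_1 l_0$. This proves \eqref{eq_RhoInvariant}.

Fix an integer $R \ge 2/\varepsilon$, and let $m$ be the uniform probability measure on $L$. Define
\[
\lambda(w) := \min\Big\{1,\ \max\Big\{0,\ 1-\frac{\ell(w)-1}{R}\Big\}\Big\},
\qquad
\sigma_w := \lambda(w)\rho_w + \big(1-\lambda(w)\big)m .
\]
Thus $\sigma_w = \rho_w$ if $\ell(w) \le 1$, and $\sigma_w = m$ if $\ell(w) \ge R+1$. Since $\lambda$ is invariant under $L$ on both sides and $ml=m$ for $l \in L$, the map $\sigma$ is again a diffuse retraction of $P$ onto $L$ that agrees with $\mu$ on $F$. For $g \in F$ and $w \notin FL$, \eqref{eq_RhoInvariant} gives
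\begin{equation}\label{eq_SigmaSlow}
\|\sigma_{gw}-\sigma_w\| = |\lambda(gw)-\lambda(w)| \cdot \|\rho_w - m\| \le 2/R \le \varepsilon .
\end{equation}

The set $W := \{w \in P : \ell(w) \le R+2\}$ is finite, contains $FL$, and satisfies $LWL=W$. Let $\pi : P \to F'$ be any homomorphism to a finite group that is injective on $W$. We do not assume that $\pi$ is onto. Identify $F$ and $L$ with their images, which still intersect in $D$. Define
\[
\mu'_x := \begin{cases} \sigma_w & \text{if } x = \pi(w) \text{ with } w \in W, \\ m & \text{if } x \notin \pi(W). \end{cases}
\]
Both $\pi(W)$ and its complement are invariant under $L$ on both sides, so $\mu'$ is a diffuse retraction onto $L$. It satisfies \ref{item_Agree}. Since $D$ is proper in $F$ and in $L$, there is a $w$ with $\ell(w)=R+1$, and $z=\pi(w)$ witnesses \ref{item_Uniform}.

To check \ref{item_Slow}, let $g \in F$ and $x \in F' \setminus FL$. If $x = \pi(w)$ with $\ell(w) \le R+1$, then $w \notin FL$ and $gw \in W$, so \eqref{eq_SigmaSlow} applies. If $gx = \pi(w)$ with $\ell(w) \le R+1$, the same argument applies to $g^{-1}$ and $gx$. In the remaining case $\mu'_{gx} = \mu'_x = m$.

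Lemma \ref{lem_FiniteQuotients} provides a suitable $\pi$, and also gives the assertion about $p$-groups. The final assertion holds because $\pi$ may be followed by any embedding into a finite group.
\end{proof}

\subsection{Countable groups}

A locally finite group is \textbf{universal} if every finite group embeds in it and any two isomorphic finite subgroups are conjugate in it. The union of a chain of universal groups is clearly universal. We need two results of Hall~\cite{Hall}. First, universal groups are simple. Second, if a finite group $F$ is embedded in $\mathrm{Sym}(F)$ by its regular representation, then isomorphic subgroups of $F$ are conjugate in $\mathrm{Sym}(F)$.

\begin{lemma}\label{lem_CountableStep}
Every countably infinite locally finite group $H$ is a proper subgroup of a countable locally finite group $K$ with the following properties.
\begin{enumerate}
\item\label{item_Operator} There is a linear map $E : \SO(H) \to \SO(K)$ such that, for each $f$, the function $Ef$ extends $f$, is invariant off $H$, and satisfies $\|Ef\|_\infty = \|f\|_\infty$.
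\item\label{item_Bump} There is a $\psi \in \SO(K)$ with values in $[0,1]$ that vanishes on $H$, is invariant off $H$, and equals $1$ on an infinite set.
\end{enumerate}
If $H$ is a $p$-group, then $K$ can be taken to be a $p$-group. Alternatively, $K$ can be taken to be universal.
\end{lemma}

\begin{proof}
Write $H$ as the union of a chain of finite subgroups $1 = H_0 < H_1 < \cdots$ with $q_n := [H_{n+1}:H_n] \ge 4$. Let $F_0$ be a cyclic group of order $p$ (any prime, if $H$ is not assumed to be a $p$-group) with $F_0 \cap H = 1$. Give it the unique diffuse retraction onto $H_0$.

Suppose we have a finite group $F_n \supsetneq H_n$ with $F_n \cap H = H_n$, and a diffuse retraction of $F_n$ onto $H_n$. Apply Lemma \ref{lem_FiniteStep} with $F=F_n$, $L = H_{n+1}$ and $\varepsilon = 2^{-n}$, and call the resulting group $F_{n+1}$. Choose its underlying set so that $F_{n+1} \cap H = H_{n+1}$. If $H$ is a $p$-group, we can maintain that $F_n$ is a $p$-group with $H_n$ as a retract. If instead we want a universal group, we take $F_{n+1} = \mathrm{Sym}(F')$, where $F'$ is the group given by the lemma, embedded by its regular representation.

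Let $K = \bigcup_n F_n$. This is a countable locally finite group properly containing $H$, and it is a $p$-group or a universal group in the respective cases. By Lemma \ref{lem_FiniteStep}\ref{item_Agree}, the diffuse retractions fit together into a diffuse retraction $\mu$ of $K$ onto $H$. If $y \in F_n$, then $\mu_y$ is supported in $H_n$.

Part \ref{item_Operator}: for $f \in \SO(H)$ and $x \in K$, let
\[
Ef(x) := \sum_{h \in H} \mu_x(h) f(h).
\]
By \ref{item_D1} and \ref{item_D3}, $Ef$ extends $f$ and is invariant off $H$, and clearly $\|Ef\|_\infty = \|f\|_\infty$. It remains to show that $Ef$ is slowly oscillating. Assume $\|f\|_\infty \le 1$, and fix $g \in K$ and $\eta>0$. Choose $J$ with $g \in F_J$ and $2^{-J}<\eta$. Since $H_J$ is finite and $f$ is slowly oscillating, there is a finite set $Y \subseteq H$ such that $f$ varies by less than $\eta$ on $H_Jh$ for every $h \in H \setminus Y$. We show that
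\begin{equation}\label{eq_EfSlow}
|Ef(gx)-Ef(x)| < \eta \quad \text{for all } x \text{ outside the finite set } F_JY .
\end{equation}
\begin{itemize}
\item Suppose $x \in F_JH$. Write $x = yh$ with $y \in F_J$ and $h \in H$; then $h \notin Y$. By \ref{item_D2}, $\mu_x = \mu_y h$ and $\mu_{gx} = \mu_{gy}h$. Both are probability measures on $H_Jh$, so \eqref{eq_EfSlow} holds.
\item Suppose $x \notin F_JH$. Let $j \ge J$ be least with $x \in F_{j+1}H$, and write $x=yh$ with $y \in F_{j+1}$ and $h \in H$. Then $y \notin F_jH_{j+1}$ and $g \in F_j$. By \ref{item_D2} and Lemma \ref{lem_FiniteStep}\ref{item_Slow},
\[
|Ef(gx)-Ef(x)| \le \|\mu_{gx}-\mu_x\| = \|\mu_{gy}-\mu_y\| \le 2^{-j} < \eta .
\]
\end{itemize}

Part \ref{item_Bump}: define $f : H \to \{0,1\}$ as follows. Put $f(1)=0$. For each $n$, let $f$ equal $1$ on exactly $\lfloor q_n/2 \rfloor$ of the $q_n-1$ cosets of $H_n$ in $H_{n+1} \setminus H_n$, and $0$ on the others. Then $f$ is invariant off each of the finite groups $H_n$, so $f \in \SO(H)$. Its mean over $H_{n+1}$ lies between $\lfloor q_n/2 \rfloor/q_n$ and $(\lfloor q_n/2 \rfloor+1)/q_n$, hence in $[1/4,3/4]$. Let
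\[
\psi := \min\big\{1,\ 6\, Ef \cdot (1-Ef)\big\}.
\]
This function lies in $\SO(K)$, has values in $[0,1]$, vanishes on $H$, and is invariant off $H$. By Lemma \ref{lem_FiniteStep}\ref{item_Uniform}, for each $n$ there is a $z_n \in F_{n+1} \setminus F_n$ such that $Ef(z_n)$ is the mean of $f$ over $H_{n+1}$. Then $Ef(z_n)(1-Ef(z_n)) \ge 3/16$, so $\psi(z_n)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm_Examples}}

Build a continuous chain $\langle G_\alpha : \alpha<\omega_1 \rangle$ of countable locally finite groups, starting with $G_0 = H$. Given $G_\alpha$, let $G_{\alpha+1}$, $E_\alpha$ and $\psi_\alpha$ be given by Lemma \ref{lem_CountableStep}. The union $G$ is locally finite and has cardinality $\aleph_1$. If $H$ is a $p$-group, we can make every $G_\alpha$ a $p$-group, and then $G$ is a $p$-group. Alternatively, we can make every $G_{\alpha+1}$ universal, and then $G$ is universal.

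Let $Z_\alpha \subseteq G_{\alpha+1} \setminus G_\alpha$ be the infinite set on which $\psi_\alpha$ equals $1$. We show:
\begin{equation}\label{eq_Interpolation}
\parbox{0.8\textwidth}{for every $f_0 \in \SO(H)$ and every bounded $s : \omega_1 \to \R$, some $f \in \SO(G)$ extends $f_0$ and has constant value $s(\alpha)$ on $Z_\alpha$ for each $\alpha<\omega_1$.}
\end{equation}
Fix a common bound $M$ for $|f_0|$ and $|s|$. By recursion on $\alpha \le \omega_1$ we define $f_\alpha \in \SO(G_\alpha)$, where $G_{\omega_1}=G$, so that $|f_\alpha| \le M$ and so that, for every $\gamma<\alpha$, the function $f_\alpha$ extends $f_\gamma$ and is invariant off $G_\gamma$.

At a successor step, put
\[
f_{\alpha+1} := (1-\psi_\alpha)\, E_\alpha f_\alpha + s(\alpha)\, \psi_\alpha .
\]
This function lies in $\SO(G_{\alpha+1})$, is bounded by $M$, extends $f_\alpha$, and equals $s(\alpha)$ on $Z_\alpha$. It is invariant off $G_\alpha$. Together with the induction hypothesis, this shows that it is invariant off $G_\gamma$ for every $\gamma \le \alpha$. At a limit step, let $f_\alpha$ be the union of the earlier functions. It is invariant off $G_\gamma$ for every $\gamma<\alpha$, so it is slowly oscillating by Lemma \ref{lem_Gluing}. The function $f=f_{\omega_1}$ proves \eqref{eq_Interpolation}.

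Clause \ref{item_Extends} follows at once. For clause \ref{item_Large}, the corona is connected by Fact \ref{fact_Holt}. Let $\xi_\alpha \in \nu G$ be the image of a nonprincipal ultrafilter containing $Z_\alpha$. The map $\alpha \mapsto \xi_\alpha$ extends to a continuous map $e : \beta\omega_1 \to \nu G$. By \eqref{eq_Interpolation}, every continuous function on $\beta\omega_1$ factors through $e$. So $e$ is injective, and hence an embedding. Finally, $\beta\omega_1$ has cardinality $2^{2^{\aleph_1}}$, and $\nu G$ is no larger, since it is a quotient of a set of ultrafilters on $G$. \qed

\section{Proof of Theorem \ref{thm_Collapse}}

Let $G$ be uncountable, and fix an $f \in \SO(G)$ that does not converge at infinity. Both parts are applications of Lemma \ref{lem_TwoSubgroups}.

\subsection{Laws}

Let $H = \mathfrak{N} \cap G$ for a countable $\mathfrak{N} \prec (\mathcal{H}(\theta),\in)$ with $G,f \in \mathfrak{N}$. By Lemma \ref{lem_Traces}, $H$ is a countably infinite subgroup, $f$ is invariant off $H$, and $f$ is nonconstant on $G \setminus H$. Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\omega$, and let
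\[
\Gamma := G^\omega/\mathcal{U}, \qquad A := H^\omega/\mathcal{U}, \qquad B := G,
\]
where $G$ is embedded diagonally. Then $C = A \cap B = H$. It has infinite index in $A$, because $A$ has cardinality $2^{\aleph_0}$. Define
\[
\varphi\big([x_n]\big) := \lim_{n \to \mathcal{U}} f(x_n).
\]
This function extends $f$, so it is nonconstant on $B \setminus C$.
\begin{itemize}
\item If $[x_n] \notin A$, then $x_n \notin H$ for $\mathcal{U}$-almost all $n$. Since $f$ is invariant off $H$, it follows that $\varphi$ is invariant off $A$.
\item If $[x_n] \notin B$, then for each finite $Y \subseteq G$ we have $x_n \notin Y$ for $\mathcal{U}$-almost all $n$. So $f(gx_n)-f(x_n)$ tends to $0$ along $\mathcal{U}$ for each $g \in G$. Thus $\varphi$ is invariant off $B$.
\end{itemize}
By Lemma \ref{lem_TwoSubgroups}, $\Gamma$ has a non-abelian free subgroup. Every law of $G$ holds in $\Gamma$, and a non-abelian free group satisfies no nontrivial law. This proves part \ref{item_NoLaw}.

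\subsection{Cardinality at least $\aleph_2$}

Now assume $|G| \ge \aleph_2$. Choose countable models $\mathfrak{M}_i \prec (\mathcal{H}(\theta),\in)$, for $i<\omega_1$, with $G,f \in \mathfrak{M}_0$ and $\mathfrak{M}_i \in \mathfrak{M}_j$ whenever $i<j$. Their union $\mathfrak{M}$ is an elementary submodel. Let $B = \mathfrak{M} \cap G$. Each $\mathfrak{M}_{i+1}$ contains an element of $G \setminus \mathfrak{M}_i$, so $|B| = \aleph_1$. Next choose a countable $\mathfrak{N} \prec (\mathcal{H}(\theta),\in)$ with $G,f,B \in \mathfrak{N}$, and let $A = \mathfrak{N} \cap G$ and $C = A \cap B$.

By Lemma \ref{lem_Traces}, $f$ is invariant off $A$ and off $B$. Since $|G|>|B|$, the index of $B$ in $G$ is infinite. By elementarity, $A$ meets infinitely many cosets of $B$, so $C$ has infinite index in $A$. Since $C$ is countable, it is contained in $H := \mathfrak{M}_i \cap G$ for some $i$. By Lemma \ref{lem_Traces}, $f$ is nonconstant on $G \setminus H$. As $H \in \mathfrak{M}$, elementarity shows that $f$ is nonconstant on $B \setminus H$, and hence on $B \setminus C$. Lemma \ref{lem_TwoSubgroups}, with $\Gamma = G$ and $\varphi = f$, gives a non-abelian free subgroup of $G$. This proves part \ref{item_Free}. \qed

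\section{Proof of Corollary \ref{cor_Consequences}}

We let $G$ act on functions by $(gf)(x) = f(g^{-1}x)$.

\begin{lemma}\label{lem_Cohomology}
For an uncountable group $G$, the corona $\nu G$ is a point if and only if $H^1(G,c_0(G))=0$.
\end{lemma}

\begin{proof}
The module $\R^G$ of all functions is coinduced, so $H^1(G,\R^G)=0$. By the long exact sequence, $H^1(G,c_0(G))$ is the space of all slowly oscillating functions, bounded or not, modulo those that converge at infinity. So if this group vanishes, then $\nu G$ is a point.

Conversely, suppose $\nu G$ is a point and $f$ is slowly oscillating. Then $\arctan \circ f$ belongs to $\SO(G)$, so it converges at infinity to some $c$. If $c = \pm\pi/2$, then $\{x : |f(x)| \le n\}$ is finite for every $n$, which is impossible because $G$ is uncountable. So $f$ converges at infinity to $\tan c$.
\end{proof}

The group $B(\kappa,n)$ is uncountable, because it maps onto a direct sum of $\kappa$ cyclic groups of order $n$. It satisfies a nontrivial law, as does every solvable group. Amenable groups have no non-abelian free subgroups. So by Theorem \ref{thm_Collapse}, all the groups listed in the corollary have a one-point corona, while the groups of Theorem \ref{thm_Examples} do not. The statements about cohomology follow from Lemma \ref{lem_Cohomology}. \qed

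\end{document}
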